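\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\St}{{\mathrm{St}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Modular branching multiplicities for the symmetric group grow exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over a field of any fixed characteristic $p>0$, the restriction of an irreducible representation of $S_n$ to $S_{n-1}$ can contain a single composition factor a number of times which is exponential in $n$. This order of growth is optimal among factors whose partitions have first row $O(\sqrt n)$. The multiplicities are already unbounded for partitions with three rows.

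Both results come from an exact formula. Up to an explicit factor, it identifies each multiplicity in the restriction of an irreducible polynomial module from $GL_{M+1}$ to $GL_M$, at any positive level, with a branching multiplicity for a symmetric group. No assumption on $p$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of the branching multiplicities
$$ b(\lambda,\mu)=[\Res^{S_n}_{S_{n-1}}D^\lambda:D^\mu] $$
of the irreducible representations of the symmetric group in characteristic $p$.

Measured by its socle or its endomorphisms, $\Res D^\lambda$ is a small module. Kleshchev \cite{K1,K2} proved that the socle is multiplicity free, and that the dimension of the endomorphism algebra is the number of normal nodes of $\lambda$. He also computed $b(\lambda,\mu)$ whenever $\mu$ is obtained by removing a node from $\lambda$. The answer is at most the number of normal nodes, and so is less than $\sqrt{2n}$.

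There are other composition factors, however, and their multiplicities are a long-standing open problem. They are known for partitions with two rows, where they never exceed $2$ \cite{She}, and for some modules close to the completely splittable ones \cite{Shc}. As far as we know, it has been open whether $b(\lambda,\mu)$ is bounded by a polynomial in $n$, and whether it is bounded in terms of the number of rows or of normal nodes of $\lambda$. Exponentially large decomposition numbers would not by themselves decide this, since small multiplicities compounded over $n$ successive restrictions can account for exponential growth.

We show that none of these bounds holds. For every prime $p$ and every $n\ge 6p^{11}$ there is a branching multiplicity of size at least $p^{n/(12p^9)}$ (theorem \ref{thm-exp}). The partitions which we use have first row of length $O(\sqrt n)$, and in this range we prove an exponential upper bound as well. Further, for all $N\ge2$ and $r\ge 1$ we exhibit a partition with $N$ rows whose restriction has a factor of multiplicity exactly $N(N-1)^{r-1}$ (theorem \ref{thm-rows}).

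Let us describe the argument. By work of Brundan and Kleshchev \cite{BK} (compare \cite{MP}), $b(\lambda,\mu)$ is the multiplicity of a tilting module $T(\lambda)$ in $T(\mu)\otimes V$, where $V$ is the natural module for $GL_N$. If $V$ is replaced by $\Lambda^jV$, one obtains instead the multiplicities in the $j$th level of the restriction of an irreducible module from $GL_{M+1}$ to $GL_M$. Only the first level is directly visible on restriction to $S_{n-1}$.

Our main observation (theorem \ref{thm-formula}) is that the first level contains all the others. There is a tilting module $Q_j$ such that the component of $Q_j\otimes V$ in the Steinberg linkage class consists of $j$ copies of $\St\otimes(\Lambda^jV)^{(1)}$. This module is small enough that we can prove it is indecomposable for the Frobenius kernel in every characteristic, and so Donkin's tensor product theorem applies to it. The result is an analogue for branching multiplicities of Erdmann's theorem \cite{E}, which finds the decomposition numbers of general linear groups among those of symmetric groups. The use of the partitions $(p-1)\rho+p\kappa$ for such a purpose is hers.

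It then remains to find large multiplicities at some level. Here we can work with irreducible modules, for which Steinberg's tensor product theorem is available. In section \ref{sec-steinberg} we show that the third Steinberg module will do.

We do not determine all the numbers $b(\lambda,\mu)$, and we do not prove an exponential upper bound when the first row of $\mu$ is much longer than $\sqrt n$.

\section{Notation}

We work over an algebraically closed field of characteristic $p>0$. The transpose of a partition $\lambda$ is $\lambda'$. If $\lambda$ is $p$-regular, $D^\lambda$ is the irreducible head of the Specht module $S^\lambda$, and $P^\lambda$ is its projective cover. Partitions with distinct parts are $p$-regular for all $p$.

\subsection{Weights}
Let $G=GL_N$, with natural module $V$, diagonal torus $H$ and first Frobenius kernel $G_1$. The weight lattice $X=\Z^N$ has standard basis $\eps_1,\dots,\eps_N$, and $X^+$ is the set of weakly decreasing vectors. A weight $\tau\in X^+$ is \emph{restricted} if $\tau_i-\tau_{i+1}<p$ for all $i<N$. Put
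$$ \rho=(N-1,\dots,1,0),\qquad \one=(1,\dots,1),\qquad
\alpha^*=(-\alpha_N,\dots,-\alpha_1). $$
We write $\rho_N$ when the rank needs to be specified.

For $\alpha\in X^+$ we have the irreducible module $L(\alpha)$, the indecomposable tilting module $T(\alpha)$, and the Weyl character
$$ \chi(\alpha)=a_{\alpha+\rho}/a_\rho,\qquad\text{where}\quad
a_\beta=\sum_{w\in S_N}\operatorname{sgn}(w)\,x^{w\beta}. $$

\subsection{Characters}
The characters of the $L(\alpha)$ form a basis of the symmetric Laurent polynomials $\Z[X]^{S_N}$, and so do those of the $T(\alpha)$. We denote the coordinates of $f$ in these bases by $[f:L(\alpha)]$ and $(f:T(\alpha))$, and use the same notation with a module in place of its character. For $\lambda,\mu\in X^+$ put
$$ u(\lambda,\mu)=(T(\mu)\otimes V:T(\lambda)). $$
If $f=\sum f_\gamma x^\gamma$, its \emph{twist} and its \emph{contraction} are
$$ f^{(1)}=\sum_\gamma f_\gamma x^{p\gamma},\qquad
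\phi(f)=\sum_\gamma f_{p\gamma}x^\gamma . $$
Note that $\phi(fg^{(1)})=\phi(f)g$. We write $f^{(2)}$ for the second twist, and use the same superscripts for Frobenius twists of modules.

In the ring of symmetric functions, $s_\alpha$, $e_j$ and $h_j$ have their usual meaning. The Schur functions are orthonormal for the form $\langle\ ,\ \rangle$, the adjoint of multiplication by $f$ is $f^\perp$, and $\omega$ is the involution $s_\alpha\mapsto s_{\alpha'}$.

\section{Summary of the representation theory of $GL_N$}
\label{sec-summary}

We list the results which we quote. They hold for all $p$ and $N$.

\subsection{Linkage}\label{linkage}
The characters of $L(\beta)$ and $T(\beta)$ are combinations of those $\chi(\alpha)$ for which $\alpha+\rho$ is congruent modulo $pX$ to a permutation of $\beta+\rho$ \cite[II.6]{J}.

\subsection{Steinberg's theorem}\label{steinberg}
If $\tau$ is restricted and $\kappa\in X^+$, then $L(\tau+p\kappa)\simeq L(\tau)\otimes L(\kappa)^{(1)}$. The Steinberg module $\St=L((p-1)\rho)$ is tilting and is projective for $G_1H$. Its character is
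$$ \sigma=\chi((p-1)\rho)=\frac{a_{p\rho}}{a_\rho}=\prod_{i<k}\frac{x_i^p-x_k^p}{x_i-x_k}, $$
and its dimension is $p^{N(N-1)/2}$ \cite[II.3, II.10]{J}.

\subsection{Projective $G_1H$-modules}\label{projective}
The character of a finite dimensional projective $G_1H$-module is $\sigma q$, where $q\in\Z[X]$ has non-negative coefficients. An indecomposable projective $G_1H$-module has a unique highest weight and remains indecomposable over $G_1$. If this weight is $(p-1)\rho+\gamma$ with $\gamma$ restricted, then the module is the projective cover of a restricted irreducible module, and its character is $S_N$-invariant \cite[II.11.2--11.7]{J}.

\subsection{Tilting modules}\label{tilting}
Tensor products of tilting modules are tilting, and so are the $\Lambda^jV$. We have $T(\alpha)^*\simeq T(\alpha^*)$ and $T(\alpha)\otimes\det\simeq T(\alpha+\one)$.

Suppose that $\gamma$ is restricted and that $T((p-1)\rho+\gamma)$ is indecomposable over $G_1$. Then Donkin's theorem says that
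$$ T((p-1)\rho+\gamma+p\nu)\simeq T((p-1)\rho+\gamma)\otimes T(\nu)^{(1)}
\qquad\text{for all }\nu\in X^+ $$
(\cite[Proposition 2.1]{D1}, \cite[II.E.9]{J}). In particular this holds for $\gamma=0$.

\subsection{Polynomial representations}\label{stable}
For each partition $\beta$ there is a symmetric function $\ell_\beta$ whose specialisation to $N$ variables is $\ch L(\beta)$ if $\beta$ has at most $N$ parts, and is zero otherwise \cite[\S6]{Gr}. Define integers $d_{\alpha\beta}$ and symmetric functions $t_\lambda$ by
$$ s_\alpha=\sum_\beta d_{\alpha\beta}\,\ell_\beta,\qquad
t_\lambda=\sum_\alpha d_{\alpha'\lambda'}\,s_\alpha . $$
The matrix $(d_{\alpha\beta})$ is unitriangular for the dominance order.

The specialisation of $t_\lambda$ to $N$ variables is $\ch T(\lambda)$ if $\lambda$ has at most $N$ parts, and is zero otherwise (\cite{D1}, \cite[\S4.2]{D2}). If $\lambda$ is $p$-regular, then $d_{\alpha'\lambda'}=[S^\alpha:D^\lambda]$, so that $t_\lambda$ is the Frobenius characteristic of $P^\lambda$ (\cite{Ja2}, \cite[\S6.6]{Gr}).

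\section{Generalities on restriction and contraction}

The two lemmas of this section are known. For the first see \cite{BK}, and for the second \cite{An,GK}. We need them only for characters, where the proofs are short.

\subsection{Three kinds of multiplicity}
Let $\kappa$ and $\nu$ be partitions with $|\kappa|=|\nu|+j$. Write $c_j(\kappa,\nu)$ for the coefficient of $t_\kappa$ in $e_jt_\nu$.

\begin{lemma}\label{lem-three}
\begin{enumerate}
\item[(i)] If $\kappa$ and $\nu$ have at most $N$ parts, then $c_j(\kappa,\nu)=(T(\nu)\otimes\Lambda^jV:T(\kappa))$.
\item[(ii)] If $\nu_1\le M$ and $\kappa_1\le M+1$, then
$$ c_j(\kappa,\nu)=[\Res^{GL_{M+1}}_{GL_M}L(\kappa'):L(\nu')]. $$
If $\kappa_1>\nu_1+1$, then $c_j(\kappa,\nu)=0$.
\item[(iii)] If $j=1$ and $\kappa$, $\nu$ are $p$-regular, then $c_1(\kappa,\nu)=b(\kappa,\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), specialise to $N$ variables.

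By definition, the bases $(\omega t_\lambda)$ and $(\ell_{\lambda'})$ are dual. Hence
$$ c_j(\kappa,\nu)=\langle h_j\,\omega t_\nu,\ell_{\kappa'}\rangle
=\langle \omega t_\nu,h_j^\perp\ell_{\kappa'}\rangle $$
is the coefficient of $\ell_{\nu'}$ in $h_j^\perp\ell_{\kappa'}$. Any symmetric function $f$ satisfies
$$ f(x_1,\dots,x_M,z)=\sum_j z^j\,(h_j^\perp f)(x_1,\dots,x_M). $$
Taking $f=\ell_{\kappa'}$ gives both assertions of (ii).

Finally, $b(\kappa,\nu)=\dim\Hom(\Ind P^\nu,D^\kappa)$ is the multiplicity of $P^\kappa$ as a summand of $\Ind P^\nu$. The characteristic of this projective module is $e_1t_\nu$, which gives (iii).
\end{proof}

\subsection{The Steinberg linkage class}

\begin{lemma}\label{lem-contract}
For $f\in\Z[X]^{S_N}$ and $\kappa\in X^+$ we have
\begin{align*}
[\sigma f:L((p-1)\rho+p\kappa)]&=[\phi(f):L(\kappa)],\\
(\sigma f:T((p-1)\rho+p\kappa))&=(\phi(f):T(\kappa)).
\end{align*}
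\end{lemma}
\begin{proof}
The weights $(p-1)\rho+p\kappa$ with $\kappa\in X^+$ are exactly the $\alpha\in X^+$ such that $\alpha+\rho\in pX$. Let $\pi$ be the linear map which fixes $\chi(\alpha)$ for these $\alpha$ and kills the other Weyl characters. By \ref{linkage}, $\pi$ has the same description in the basis $\ch L(\alpha)$ and in the basis $\ch T(\alpha)$.

Now $a_\rho\,\pi(g)$ is the part of $a_\rho g$ supported on $pX$. Since $a_\rho\sigma f=a_{p\rho}f$ and $a_{p\rho}$ is supported on $pX$, we get
$$ \pi(\sigma f)=\sigma\,\phi(f)^{(1)}. $$
Expand $\phi(f)$ in either basis, and apply \ref{steinberg} or \ref{tilting}.
\end{proof}

\section{The branching formula}

For $1\le j\le N$ let
$$ \gamma_j=(\underbrace{p,\dots,p}_{j-1},\,p-1,\,0,\dots,0),\qquad
Q_j=T((p-1)\rho+\gamma_j). $$
The weight $\gamma_j$ is restricted. The sum of the monomials in its $S_N$-orbit is
$$ o_j=\sum_{|I|=j}\ \sum_{i\in I}\ x_i^{-1}\prod_{k\in I}x_k^p, $$
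where $I$ runs over subsets of $\{1,\dots,N\}$.

\begin{prop}\label{prop-Q}
The module $Q_j$ has character $\sigma o_j$, and is indecomposable over $G_1$.
\end{prop}
\begin{proof}
As $Q_j$ is a summand of $\St\otimes T(\gamma_j)$, it is projective for $G_1H$. So $\ch Q_j=\sigma q$ with $q$ symmetric. (Such quotients are studied in general in \cite{So}.) Let $x^\delta$ be a monomial which occurs in $q$.

By \ref{linkage}, every exponent in $a_\rho\ch Q_j=a_{p\rho}q$ is congruent to some $-\eps_i$ modulo $pX$. Multiplication by $a_{p\rho}$ is injective and preserves the grading of $\Z[X]$ by $X/pX$. Hence $\delta\equiv-\eps_i$ modulo $pX$ for some $i$.

The exponents of any one variable in $\ch Q_j$ lie between $0$ and $(p-1)(N-1)+p$. Its lowest and highest exponents in $\sigma$ are $0$ and $(p-1)(N-1)$. Lowest and highest exponents are additive on products, so all entries of $\delta$ lie between $0$ and $p$.

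It follows that $\delta_i=p-1$ and that each other entry is $0$ or $p$. The entries sum to $pj-1$, so $\delta$ is a permutation of $\gamma_j$. Thus $q$ is a multiple of $o_j$. As the highest weight of $Q_j$ has multiplicity one, $q=o_j$.

Now decompose $Q_j$ into indecomposable $G_1H$-modules, and let $Q$ be the summand containing the highest weight. Apply \ref{projective} to $Q$ and to its complement. We find that $\ch Q=\sigma q'$, where $q'$ is non-zero and $S_N$-invariant, and both $q'$ and $o_j-q'$ have non-negative coefficients. As $o_j$ is a single orbit sum, $q'=o_j$. So $Q_j=Q$, and this is indecomposable over $G_1$.
\end{proof}

\begin{thm}\label{thm-formula}
Let $1\le j\le N$ and $\kappa,\nu\in X^+$, and put
\begin{equation}\label{eq-pair}
\lambda=(p-1)\rho+p\kappa,\qquad \mu=(p-1)\rho+p\nu+\gamma_j .
\end{equation}
Then
$$ u(\lambda,\mu)=j\cdot(T(\nu)\otimes\Lambda^jV:T(\kappa)). $$
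\end{thm}
\begin{proof}
By proposition \ref{prop-Q} and \ref{tilting}, $T(\mu)\simeq Q_j\otimes T(\nu)^{(1)}$. Hence
$$ \ch(T(\mu)\otimes V)=\sigma\cdot o_je_1\cdot\ch T(\nu)^{(1)}. $$
For $i\in I$, the exponent of $x_l\,x_i^{-1}\prod_{k\in I}x_k^p$ lies in $pX$ precisely when $l=i$. Each $I$ therefore contributes $j$ equal terms to $\phi(o_je_1)$, and $\phi(o_je_1)=je_j$. So
$$ \phi\big(o_je_1\cdot\ch T(\nu)^{(1)}\big)=j\,e_j\ch T(\nu), $$
and the theorem follows from lemma \ref{lem-contract}.
\end{proof}

The weights \eqref{eq-pair} are strictly decreasing. If $\kappa$ and $\nu$ are partitions, then $\lambda$ and $\mu$ are partitions with distinct parts, and lemma \ref{lem-three} translates the theorem as follows.

\begin{cor}\label{cor-formula}
Let $\alpha$ and $\beta$ be partitions with at most $M+1$ and $M$ parts respectively, and suppose $j=|\alpha|-|\beta|\ge1$. Choose $N\ge\max(\alpha_1,\beta_1,j)$, and define $\lambda$ and $\mu$ by \eqref{eq-pair} with $\kappa=\alpha'$ and $\nu=\beta'$. Then
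$$ b(\lambda,\mu)=j\cdot[\Res^{GL_{M+1}}_{GL_M}L(\alpha):L(\beta)]. $$
\end{cor}

\section{Examples}

\subsection{Removing a node}
Take $\kappa=\nu+\eps_1+\dots+\eps_j$. Then $T(\kappa)$ occurs once in $T(\nu)\otimes\Lambda^jV$, and $\mu=\lambda-\eps_j$. So $b(\lambda,\lambda-\eps_j)=j$. All removable nodes of $\lambda$ have the same residue and are normal, so this agrees with Kleshchev's formula \cite{K2}.

\subsection{$S_9$ in characteristic two}
Take $p=2$, $N=3$ and $\kappa=(1,1,1)$, so that $\lambda=(4,3,2)$. The module $T(\kappa)=\det$ occurs once as a summand of $V\otimes\Lambda^2V$, and is not a summand of $T(2,0,0)\otimes V=V^{\otimes3}$. The theorem gives
$$
\begin{array}{c|cccc}
j & 3 & 2 & 1 & 1\\
\nu & \emptyset & (1) & (1,1) & (2)\\
\mu & (4,3,1) & (6,2) & (5,3) & (7,1)\\ \hline
b(\lambda,\mu) & 3 & 2 & 1 & 0
\end{array}
$$
This agrees with the decomposition matrices in \cite{Ja1}, from which one finds that $\Res D^{(4,3,2)}$ decomposes as $160=3\cdot40+2\cdot14+8+4\cdot1$. The label $(8)$ of the trivial factor is not of the form \eqref{eq-pair}, so the theorem says nothing about it.

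\section{Restricting the third Steinberg module}
\label{sec-steinberg}

Fix an integer $h\ge1$, and put $m=p^2h$ and $M=2m+1$. In this section $\rho$, $\sigma$, $\St$ and $V$ refer to $GL_M$. We will use the weight
$$ \xi=(m,\ m-1,m-1,\ m-2,m-2,\ \dots,\ 0,0), $$
whose entries are $\xi_i=m-\lfloor i/2\rfloor$.

\begin{lemma}\label{lem-dim}
$\dim L(\xi)\ge p^{2Mh}$.
\end{lemma}
\begin{proof}
We have $\xi+\xi^*+m\one=\rho$. Hence the module
$$ \big(L(\xi)\otimes L(\xi)^*\otimes{\det}^m\big)^{\otimes(p-1)} $$
has highest weight $(p-1)\rho$, and so has $\St$ as a composition factor. It follows that
$$ (\dim L(\xi))^{2(p-1)}\ge p^{M(M-1)/2}=p^{p^2Mh}. $$
Now use $p^2\ge4(p-1)$.
\end{proof}

\begin{prop}\label{prop-large}
Let $\alpha=(p^3-1)\rho_{M+1}$. There is a partition $\beta$ with at most $M$ parts such that
$$ [\Res^{GL_{M+1}}_{GL_M}L(\alpha):L(\beta)]\ge p^{Mh}. $$
\end{prop}
\begin{proof}
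Step 1: We find a copy of $L(\xi)^{(1)}$.
The restriction to $GL_M$ of the Steinberg module of $GL_{M+1}$ has character
$$ E=\sigma R,\qquad\text{where}\quad R=\prod_{i=1}^M(1+x_i+\dots+x_i^{p-1}). $$
By Steinberg's theorem, $\Res L(\alpha)$ has character $EE^{(1)}E^{(2)}$.

By the branching rule for Weyl characters, $E$ is the sum of the $\chi((p-1)\rho+v)$ for $v\in\{0,\dots,p-1\}^M$. All these weights are dominant. In particular $L((p-1)\rho+v)$ occurs in $E$ for $v=(1,0,1,\dots,0,1)$. Write
$$ (p-1)\rho+v=\tau+p\xi . $$
Then $\tau_i-\tau_{i+1}$ is $0$ for odd $i$ and $p-2$ for even $i$, so $\tau$ is restricted. Thus $L(\tau)\otimes L(\xi)^{(1)}$ occurs in $E$, and the character of $\Res L(\alpha)$ is the sum of
$$ \ch L(\tau)\cdot F^{(1)},\qquad\text{where}\quad F=\ch L(\xi)\cdot EE^{(1)}, $$
and the character of some module. Another use of Steinberg's theorem gives
\begin{equation}\label{eq-step1}
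[\Res L(\alpha):L(\tau+p\zeta)]\ge[F:L(\zeta)]\qquad\text{for all dominant }\zeta .
\end{equation}

Step 2: We contract twice.
We have $F=\sigma\sigma^{(1)}\cdot\ch L(\xi)\,RR^{(1)}$. Put $y=\phi^2\big(\ch L(\xi)\,RR^{(1)}\big)$. Two applications of lemma \ref{lem-contract} show that, for dominant $\eta$,
\begin{equation}\label{eq-step2}
[F:L((p^2-1)\rho+p^2\eta)]=[y:L(\eta)].
\end{equation}
As $F$ is the character of a module, these numbers are non-negative.

The product $RR^{(1)}$ is the sum of the monomials with exponents in $\{0,\dots,p^2-1\}^M$. Exactly one of them moves a given weight into $p^2\Z^M$. Therefore
$$ y=\sum_\gamma\dim L(\xi)_\gamma\;x^{\lceil\gamma/p^2\rceil}, $$
where each entry is rounded up. Two things follow. First, $y(1,\dots,1)=\dim L(\xi)$. Second, the weights of $L(\xi)$ have entries between $0$ and $m$, so the exponents in $y$ have entries between $0$ and $h$.

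Step 3: We compare dimensions.
Since the numbers \eqref{eq-step2} are non-negative, $x^\eta$ occurs in $y$ whenever $[y:L(\eta)]\neq0$. So each such $\eta$ is a partition with at most $h$ columns, and $L(\eta)$ is a composition factor of
$$ \Lambda^{\eta'_1}V\otimes\dots\otimes\Lambda^{\eta'_h}V\subset(\Lambda^\bullet V)^{\otimes h}. $$
The dimensions of the distinct $L(\eta)$ occurring in $y$ thus add up to at most $2^{Mh}$. By lemma \ref{lem-dim}, one of them satisfies
$$ [y:L(\eta)]\ge\frac{\dim L(\xi)}{2^{Mh}}\ge\Big(\frac{p^2}{2}\Big)^{Mh}\ge p^{Mh}. $$
Take $\beta=\tau+p((p^2-1)\rho+p^2\eta)$, and apply \eqref{eq-step1} and \eqref{eq-step2}.
\end{proof}

\section{The growth theorems}

We can now prove the results stated in the introduction.

\begin{thm}\label{thm-exp}
Let $p$ be any prime.
\begin{enumerate}
\item[(i)] For every $n\ge6p^{11}$ there are partitions $\lambda$ of $n$ and $\mu$ of $n-1$, both with distinct parts, such that $\mu_1\le4\sqrt{pn}$ and
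$$ [\Res^{S_n}_{S_{n-1}}D^\lambda:D^\mu]\ \ge\ p^{\,n/(12p^9)}. $$
\item[(ii)] For all $p$-regular partitions $\lambda$ of $n$ and $\mu$ of $n-1$,
$$ [\Res^{S_n}_{S_{n-1}}D^\lambda:D^\mu]\ \le\ 2^{\,n+(\mu_1+1)^2}. $$
\end{enumerate}
In particular, for fixed $p$ and $K\ge4\sqrt p$, the largest branching multiplicity with $\mu_1\le K\sqrt n$ is $\exp(\Theta(n))$.
\end{thm}

\begin{thm}\label{thm-rows}
Let $N\ge2$, $r\ge1$ and $c\ge3p^{r-1}$, and let $\lambda$ be the partition $(p^r-1)\rho_N+c\one$, which has $N$ rows. Then $\Res D^\lambda$ has a composition factor of multiplicity exactly $N(N-1)^{r-1}$.
\end{thm}

Together with \cite{She}, theorem \ref{thm-rows} shows that the branching multiplicities for partitions with at most $N$ rows are bounded if and only if $N\le2$. It also shows that they are unbounded on modules $D^\lambda$ whose restriction has an endomorphism algebra of dimension at most $3$.

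\begin{proof}[Proof of theorem \ref{thm-exp}]
Step 1: We construct one pair for each $h\ge1$.
Let $M=2p^2h+1$, take $\alpha$ and $\beta$ from proposition \ref{prop-large}, and put
$$ N=\alpha_1=(p^3-1)M,\qquad j=|\alpha|-|\beta| . $$
The vector $(\beta,j)$ is a weight of $L(\alpha)$, so $\beta_1\le N$ and $0\le j\le N$. We cannot have $j=0$, for then the multiplicity of $L(\beta)$ would be $c_0(\alpha',\beta')\le1$. Corollary \ref{cor-formula} therefore gives strictly decreasing vectors $\lambda^0,\mu^0\in\Z_{\ge0}^N$ with
\begin{equation}\label{eq-seed}
b(\lambda^0,\mu^0)=u(\lambda^0,\mu^0)\ge p^{Mh}>p^{2p^2h^2}.
\end{equation}

We estimate their size. The first rows of $\alpha'$ and $\beta'$ have length at most $M$, and $|\alpha|=N(M+1)/2$. Since $pM+1\le N$, we have $(p-1)(N-1)+p(M+1)\le pN$. Hence
\begin{equation}\label{eq-size}
\lambda^0_1\le pN,\qquad\mu^0_1\le pN,\qquad|\lambda^0|\le pN^2/2 .
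\end{equation}
Also, as $p^3-1\ge\frac78p^3$ and $p^2h\ge4$,
\begin{equation}\label{eq-N}
\tfrac74\,p^5h\le N\le\tfrac94\,p^5h .
\end{equation}

Step 2: We adjust the size.
Given $n\ge6p^{11}$, let $h$ be the largest integer with $6p^{11}h^2\le n$. Then $n<24p^{11}h^2$, and \eqref{eq-N} gives
$$ pN^2\le n\le8pN^2 . $$
By \eqref{eq-size}, $n-|\lambda^0|\ge N^2$. Every integer which is at least $N(N-1)$ is a non-negative integral combination of $N$ and $N+1$. So we may write
$$ n-|\lambda^0|=aN+a'(N+1)\qquad\text{with } a\ge1,\ a'\ge0 . $$
Add $a$ columns of height $N$, and then $a'$ columns of height $N+1$, to both $\lambda^0$ and $\mu^0$. The results are partitions $\lambda$ of $n$ and $\mu$ of $n-1$. They have distinct parts, because $a\ge1$.

By lemma \ref{lem-three}(i), neither operation changes $c_1$. Indeed, the first is a twist by a power of the determinant of $GL_N$, and the second by a power of the determinant of $GL_{N+1}$. Hence
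$$ b(\lambda,\mu)=b(\lambda^0,\mu^0)>p^{2p^2h^2}>p^{\,n/(12p^9)}. $$
Finally,
$$ \mu_1\le pN+n/N\le\sqrt{pn}+\sqrt{8pn}\le4\sqrt{pn}. $$
This proves (i).

Step 3: We prove the upper bound.
Put $k=\mu_1+1$. By lemma \ref{lem-three}, either $b(\lambda,\mu)=0$, or $\lambda'$ has at most $k$ parts and $b(\lambda,\mu)$ is at most the dimension of the $GL_k$-module $L(\lambda')$. This module is a composition factor of
$$ S^{\lambda'_1}V\otimes\dots\otimes S^{\lambda'_k}V\subset S^n(V^{\oplus k}), $$
where $\dim V=k$. The last space has dimension $\binom{n+k^2-1}{n}\le2^{n+k^2}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-rows}]
Write $\theta_r=(p^r-1)\rho$. By induction on $r$ we construct $\delta_r\in X$, with entries of absolute value at most $3p^{r-1}-2$, such that $\theta_r-\delta_r$ is strictly decreasing and
$$ u(\theta_r,\theta_r-\delta_r)=N(N-1)^{r-1}. $$

For $r=1$, apply theorem \ref{thm-formula} with $j=N$, $\kappa=0$ and $\nu=-\one$. This gives the claim with $\delta_1=\eps_N$.

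Suppose $\delta_r$ has been found. The weights $\theta_r^*$ and $\theta_r$ differ by a multiple of $\one$. So dualising, and twisting by a power of the determinant, gives
$$ (T(\theta_r-\delta_r^*)\otimes V^*:T(\theta_r))=N(N-1)^{r-1}. $$
Now $\Lambda^{N-1}V\simeq V^*\otimes\det$. Apply theorem \ref{thm-formula} with
$$ j=N-1,\qquad\kappa=\theta_r,\qquad\nu=\theta_r-\delta_r^*-\one . $$
The pair \eqref{eq-pair} is then $(\theta_{r+1},\theta_{r+1}-\delta_{r+1})$, where
$$ \delta_{r+1}=p\delta_r^*+p\eps_N+\eps_{N-1}, $$
and the multiplicity is $N(N-1)^r$. The entries of $\delta_{r+1}$ have absolute value at most $p(3p^{r-1}-2)+p\le3p^r-2$. This completes the induction.

After adding $c\one$, both weights are partitions with distinct parts, and $u$ is unchanged. Lemma \ref{lem-three} now gives $b(\lambda,\lambda-\delta_r)=N(N-1)^{r-1}$.
\end{proof}

\begin{rem}
For $p=2$, $N=3$ and $r=2$ we have $\delta_2=(-2,1,2)$, and $c=2$ is already large enough. So $D^{(10,4)}$ occurs six times in the restriction of $D^{(8,5,2)}$.
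\end{rem}

\section{Modifications for induction}

The multiplicities in induced modules are just as large.

\begin{thm}
For infinitely many $n$ there are partitions $\lambda$ of $n$ and $\mu$ of $n-1$, both with distinct parts, such that
$$ [\Ind_{S_{n-1}}^{S_n}D^\mu:D^\lambda]\ \ge\ p^{\,n/(3p^9)}. $$
\end{thm}
\begin{proof}
Fix $h$, and take $N$, $\lambda^0$ and $\mu^0$ as in \eqref{eq-seed}. For $c\in\{pN+1,pN+2\}$ put
$$ \lambda=(\mu^0)^*+c\one,\qquad\mu=(\lambda^0)^*+c\one . $$
By \eqref{eq-size} these are partitions with $N$ distinct positive parts. By duality,
$$ (T(\lambda)\otimes V^*:T(\mu))=u(\lambda^0,\mu^0)>p^{2p^2h^2}. $$
Moreover $n=|\lambda|\le N(pN+2)\le6p^{11}h^2$ by \eqref{eq-N}. It therefore suffices to show that the left hand side equals $[\Ind D^\mu:D^\lambda]$ for one of the two values of $c$. These multiplicities tend to infinity with $h$, so we obtain infinitely many $n$.

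By adjunction, $[\Ind D^\mu:D^\lambda]$ is the multiplicity of $P^\mu$ as a summand of $\Res P^\lambda$. This is the coefficient of $t_\mu$ in $e_1^\perp t_\lambda$, which we may compute after specialising to $N$ variables. Let $s_\alpha$ occur in $t_\lambda$. If $\alpha$ has at most $N$ parts, then $\alpha_N\ge\lambda_N\ge1$, so $e_1^\perp s_\alpha$ specialises to $\chi(\alpha)\ch V^*$. These terms add up to $\ch(T(\lambda)\otimes V^*)$. The only other terms which survive are the $s_\beta$ where $\beta$ is obtained from some $\alpha$ by removing the node $(N+1,1)$.

Recall that the residue of the node $(r,s)$ is $s-r$ modulo $p$. For partitions, the linkage principle says that the transition matrices between the $s_\alpha$ and the $t_\alpha$ only connect partitions with the same multiset of residues. So the extra terms only involve those $t_\gamma$ whose residues are the residues of $\lambda$ with one copy of $-N$ removed.

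On the other hand, $\chi(\mu)$ occurs in $\ch(T(\lambda)\otimes V^*)$. Thus $\mu=\alpha-\eps_r$ for some $r$ and some $\chi(\alpha)$ occurring in $\ch T(\lambda)$. The residues of $\mu$ are then those of $\lambda$ with one copy of $i=\mu_r+1-r$ removed. Increasing $c$ by one increases $i$ by one. So for one of the two values of $c$ we have $i\not\equiv-N$ modulo $p$, and the extra terms do not contribute to the coefficient of $t_\mu$.
\end{proof}

\end{document}
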